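\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Qb}{\overline{\mathfrak{Quad}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[The class of the maximal rank divisors]{A short computation of the class of the maximal rank divisors on $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadik\"oyl\"u's formula for the class of the divisor in $\Mb_{g,n}$ along which the image of $C$ under $|K_C-p_1-\dots-p_n|$ is contained in a quadric. The boundary coefficients are found as orders of vanishing of a determinant, without test curves or a space of limit linear series. All the required non-degeneracy statements come from one lemma about the tangent hyperplane of a quadric at a node of the curve.
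\end{abstract}
\maketitle

\section{Introduction}
For a line bundle $L$ on a curve $C$, the quadrics containing the image of $C$ under $|L|$ form the kernel of
\begin{equation*}
\mu:\sym^2H^0(C,L)\to H^0(C,L^{\otimes 2}).
\end{equation*}
The quadratic case of Harris's maximal rank conjecture says that $\mu$ is injective or surjective when $C$ and $L$ are general. It was proved by Ballico \cite{B} and by Jensen and Payne \cite{JP}, and the conjecture is now known in all degrees by work of Larson \cite{La}. When the source and the target have the same dimension, the determinant of $\mu$ defines a divisor. Farkas \cite{Fa} used such divisors to produce counterexamples to the slope conjecture.

Kadik\"oyl\"u \cite{Ka1} studied the pointed version of this construction, in which $L=K_C-p_1-\dots-p_n$ and
\begin{equation*}
g=g(t)=\frac12(t^2+5t+10),\qquad n=n(t)=\frac12(t^2+3t+2),\qquad t\geq0.
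\end{equation*}
The first pairs are $(5,1)$, $(8,3)$, $(12,6)$ and $(17,10)$. We put
\begin{equation*}
r=g-n-1=t+3.
\end{equation*}
For a general pointed curve $h^0(L)=r+1$, and $\mu$ is a square matrix of size $\binom{r+2}{2}=3g-3-2n$. As in \cite{Ka1}, we let $\mathfrak{Quad}_{g,n}\subseteq\mathcal M_{g,n}$ be the degeneracy divisor of $\mu$, with the multiplicities given by $\det\mu$, and $\Qb_{g,n}$ its closure in $\Mb_{g,n}$. We work on the moduli stack over $\mathbb C$.

In section 2 we give a new proof of the main theorem of \cite{Ka1}:

\begin{thm}\label{main}
For every $t\geq0$ the locus $\Qb_{g,n}$ is a divisor. Its class, with each boundary divisor listed once, is
\begin{equation*}
(8-t)\cdot\lambda+t\cdot\sum_{j=1}^{n}\psi_j-\delta_{irr}-\sum_{i,s\geq0}b_{i:s}(t)\cdot\sum_{|S|=s}\delta_{i:S},
\end{equation*}
where
\begin{align*}
b_{0:s}(t)&=\frac s2(st+s+t-1)&&\text{for }s\geq2,\\
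b_{1:0}(t)&=t+4,\\
b_{1:s}(t)&=\frac12(s^2t+s^2-st+s+6)&&\text{for }s\geq1,\\
b_{i:s}(t)&\geq1&&\text{for }2\leq i\leq g/2\text{ and }0\leq s\leq n.
\end{align*}
\end{thm}

For $t=0$ this is the pullback of the trigonal divisor of $\Mb_5$. The case $t=3$ is applied in \cite{Ka1} to the Kodaira dimension of $\Mb_{16,8}$ and $\Mb_{17,8}$; we do not revisit that application. An extension to quadrics of bounded rank, by the same test curve method, appears in \cite{Ka2}.

The proof in \cite{Ka1} computes Chern numbers on test curves and solves the resulting recursions. It uses three inductions on reducible curves, by the Horace method, to show that various multiplication maps are non-degenerate. For $b_{1:s}(t)$ it also constructs a scheme of limit quadrics and bounds the dimension of its components.

We replace these steps by two lemmas. Lemma \ref{local} expresses $b_{i:s}(t)$ as an explicit number plus the length of the cokernel of a multiplication map over $\mathbb C[[\tau]]$. This gives the inequalities at once. For $i\leq1$ we find the length by rescaling monomials until they form a basis. That they do form a basis follows from Lemma \ref{node}, which describes the effect on quadrics of gluing two points of an irreducible curve. Its only starting point is a curve of type $(3,3)$ on a quadric surface, so no maximal rank theorem is assumed.

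We keep from \cite{Ka1} the Chern class computation in Theorem \ref{interior}, the choice of twist in Lemma \ref{local}, and the idea of letting all marked points coincide. The role of tensors of vanishing order at least $3$ over $\Delta_{1:S}$ was also found there. Computing boundary multiplicities on a one-parameter smoothing is a classical method, see \cite{Cu} and \cite{Es}. The bases in Corollary \ref{b1s} are adapted bases in the manner of Eisenbud and Harris \cite{EH}. Lemma \ref{node} is a relative of the familiar induction by attaching secant lines (see \cite[Section 2]{Ka2}). The additional ingredient is to keep track of the order of contact of the curve with the tangent hyperplane of the quadric.

\section{The class of $\Qb_{g,n}$}

Let $\pi$ be the universal curve over $\Mb_{g,n}$, let $\omega$ be its dualizing sheaf and $P$ the sum of the marked sections, and put $L=\omega(-P)$. For a line bundle $F$ on a family of curves we write $d(F)=\det R\pi_*F$ for the determinant of cohomology \cite{KM}, and set
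\begin{equation*}
\cD(F)=d(F^{2})\otimes d(F)^{-(r+2)}.
\end{equation*}

Let $U\subseteq\Mb_{g,n}$ be the open locus of irreducible curves with $h^0(L)=r+1$, or equivalently $h^0(\cO(P))=1$. A smooth curve outside $U$ has a map to $\mathbb P^1$ with a fiber contained in $P$. Counting branch points, such pointed curves depend on at most $2g+2n-4$ parameters. Hence $\mathcal M_{g,n}\setminus U$ has codimension at least $g-n+1\geq2$.

Over $U$ we have $R^1\pi_*L\cong R^1\pi_*\omega=\cO$ and $R^1\pi_*L^2=0$. Since $\det\sym^2\pi_*L=(\det\pi_*L)^{r+2}$, the determinant $\sigma=\det\mu$ is a section of $\cD(L)$ over $U$. Corollary \ref{general}(i) below, whose proof is independent of the class computations, shows that $\sigma$ is nonzero at a general point of $\Delta_{irr}$. In particular $\Qb_{g,n}$ is a divisor. We regard $\sigma$ as a rational section of $\cD(L)$ on $\Mb_{g,n}$.

\begin{thm}\label{interior}
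The classes $\lambda$, $\psi_j$ and $\delta_{irr}$ occur in $\Qb_{g,n}$ as stated in Theorem \ref{main}, and
\begin{equation*}
b_{i:s}(t)=1+\ord_{\Delta_{i:S}}(\sigma),\qquad s=|S|.
\end{equation*}
\end{thm}
\begin{proof}
Write $\psi=\sum\psi_j$ and let $\delta$ be the total boundary class. We have $c_1(d(\omega))=\lambda$, and Mumford's Grothendieck--Riemann--Roch computation gives $c_1(d(\omega^2))=13\lambda-\delta$ (see \cite[Chapter XIII]{ACG}). The direct images of $\omega|_P$ and $\omega^2|_{2P}$ have first Chern classes $\psi$ and $2\psi+3\psi$. Therefore
\begin{equation*}
c_1(\cD(L))=(13\lambda-\delta-5\psi)-(t+5)(\lambda-\psi)=(8-t)\lambda+t\psi-\delta.
\end{equation*}
This is the class of $\operatorname{div}(\sigma)=\Qb_{g,n}+\sum\ord_{\Delta_{i:S}}(\sigma)\cdot\Delta_{i:S}$.
\end{proof}

Fix a boundary divisor $\Delta_{i:S}$ with $i-s\leq r$. This inequality is automatic for $i\leq1$. In general it can be arranged by replacing $(i,S)$ with $(g-i,S^c)$, because the two values of $i-s$ add up to $r+1$.

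Let $A=\mathbb C[[\tau]]$ and let $X\to\operatorname{Spec}A$ be a family meeting $\Delta_{i:S}$ transversally at a general point. The surface $X$ is regular. Its special fiber is $X_0=Y\cup_qC$, where $Y$ has genus $i$ and carries $P_S=\sum_{j\in S}p_j$, while $C$ has genus $g-i$ and carries $P_{S^c}$. We put
\begin{equation*}
k=\max(0,s-i+1),\qquad N=L(-kY),
\end{equation*}
so that
\begin{equation}\label{restr}
N|_Y=K_Y+(1+k)q-P_S,\qquad N|_C=K_C+(1-k)q-P_{S^c}.
\end{equation}
We will often use that a linear series has vanishing orders $0,1,2,\dots$ at a general point.

\begin{lem}\label{local}
The $A$-modules $H^0(N)$ and $H^0(N^2)$ are free of ranks $r+1$ and $\binom{r+2}2$, and they reduce modulo $\tau$ to $H^0(X_0,N)$ and $H^0(X_0,N^2)$. If $e$ denotes the length of the cokernel of $\sym^2H^0(N)\to H^0(N^2)$, then
\begin{equation}\label{formula}
b_{i:s}(t)=1+(2i-1)k+(t+1)\binom k2+e.
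\end{equation}
\end{lem}
\begin{proof}
The degree of $N|_Y$ is $\max(i,2i-1-s)$, which lies between $i$ and $i+r-1$. The total degree of $N$ is $g+r-1$, so $\deg N|_C\geq g-i$. Thus $N^2|_Y(-q)$ and $N^2|_C$ are non-special, and $H^1(X_0,N^2)=0$.

Next we claim that $H^0(X_0,\cO(P+kY))$ is spanned by the tautological section. If $k=0$, this holds because $P_S$ and $P_{S^c}$ are general of degrees less than $i$ and $g-i$. If $k>0$, then $h^0(Y,P_S)=k$ and so $h^0(Y,P_S-kq)=0$. The space in question is then $H^0(C,P_{S^c}+(k-1)q)$. It has dimension one, since the points are general and the degree is $n-i\leq g-i$.

By Serre duality $H^1(X_0,N)\to H^1(X_0,\omega)$ is an isomorphism. By Nakayama's lemma $H^1(N)$ is cyclic and surjects onto $H^1(\omega)=A$, so $H^1(N)\cong H^1(\omega)$. The first assertion follows by base change and Riemann--Roch. Moreover $d(N)=\det H^0(N)$ and $d(N^2)=\det H^0(N^2)$, so $\sigma$ generates $\tau^e\cD(N)$.

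It remains to compare $\cD(N)$ with $\cD(L)$. For any line bundle $F$ on $X$, the sequence $0\to F(-Y)\to F\to F|_Y\to0$ gives
\begin{equation}\label{twist}
d(F(-Y))=\tau^{\chi(F|_Y)}\,d(F)
\end{equation}
inside the determinant of cohomology of the generic fiber. Hence $d(N)=\tau^\alpha d(L)$ and $d(N^2)=\tau^\beta d(L^2)$, where
\begin{equation*}
\alpha=\sum_{j=0}^{k-1}(i-s+j)=-\binom k2,\qquad
\beta=\sum_{j=0}^{2k-1}(3i-1-2s+j)=(2i-1)k-4\binom k2.
\end{equation*}
So $\ord_{\Delta_{i:S}}(\sigma)=e+\beta-(t+5)\alpha$, and Theorem \ref{interior} gives (\ref{formula}).
\end{proof}

\begin{cor}\label{bound}
If $2\leq i\leq g/2$, then $b_{i:s}(t)\geq1$ for all $s$.
\end{cor}
\begin{proof}
Both components have positive genus. Whichever of them is called $Y$, all terms in (\ref{formula}) are non-negative.
\end{proof}

To determine $e$ for $i\leq1$, we need to know that certain quadrics do not exist.

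\begin{defn}
Let $M$ be a line bundle on an integral projective curve, and let $I(M)$ be the kernel of $\sym^2H^0(M)\to H^0(M^2)$. Let $q$ be a smooth point which is not a base point of $M$. The \emph{polar} of $Q=\sum u_av_a\in\sym^2H^0(M)$ at $q$ is the section
\begin{equation*}
\partial_qQ=\sum\big(u_a(q)\,v_a+v_a(q)\,u_a\big)\in H^0(M),
\end{equation*}
which is well defined up to a nonzero scalar. We set
\begin{equation*}
J_\ell(M,q)=\{Q\in I(M)\mid\ord_q(\partial_qQ)\geq\ell\}.
\end{equation*}
\end{defn}

For $Q\in I(M)$ the polar is the equation of the tangent space of the quadric at $q$. It vanishes doubly at $q$, because in a local trivialization it equals $-\sum(u_a-u_a(q))(v_a-v_a(q))$. Thus
\begin{equation}\label{J2}
J_2(M,q)=I(M).
\end{equation}
Note also that $\partial_qQ=0$ if and only if $Q\in\sym^2H^0(M(-q))$.

In a family of such data with constant $h^0(M)$, the conditions defining $J_\ell$ are closed in the projective bundle with fibers $\mathbb P\sym^2H^0(M)$. So \emph{the vanishing of $J_\ell$ is an open condition}. On Gorenstein curves of arithmetic genus $h$, this applies near any $M=\omega(-D)$ with $D$ effective and $h^0(M)=h-\deg D$, since that is the least possible value.

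For an integral Gorenstein curve $\Gamma$ of arithmetic genus $h$ and $0\leq m<h$, we abbreviate
\begin{equation*}
J_\ell(\Gamma,m)=J_\ell(\omega_\Gamma(-mq),q),\qquad q\in\Gamma\text{ general}.
\end{equation*}
No nonzero section of $\omega_\Gamma(-mq)$ vanishes to order $h-m$ at $q$. Hence for $m\leq h-2$
\begin{equation}\label{project}
J_{h-m}(\Gamma,m)=J_2(\Gamma,m+1).
\end{equation}

\begin{lem}\label{node}
Suppose that $J_{\ell+1}(\Gamma,m)=0$. Then there is a curve $\Gamma'$, obtained by gluing two smooth points of $\Gamma$ to a node, such that $J_\ell(\Gamma',m+1)=0$.
\end{lem}
\begin{proof}
Fix a general $q$ and let $M=\omega_\Gamma(-mq)$. By hypothesis $J_\ell(M,q)$ is either zero or spanned by one quadric with nonzero polar at $q$. So we can choose a smooth point $y\neq q$ such that
\begin{equation}\label{choice}
(\partial_qQ)(y)\neq0\quad\text{for all }0\neq Q\in J_\ell(M,q).
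\end{equation}
For $z$ near $q$ consider
\begin{equation*}
M_z=\omega_\Gamma(y+z-(m+1)q).
\end{equation*}
We have $M_q=M(y)$, and $H^0(M_q)=H^0(M)$ by the residue theorem. This space has dimension $h-m=\chi(M_q)$, so the spaces $H^0(M_z)$ form a vector bundle near $z=q$. Consider the following closed conditions on $(z,Q)$, where $Q\in\mathbb P\sym^2H^0(M_z)$:
\begin{equation}\label{closed}
Q\in J_\ell(M_z,q),\qquad\ord_y(\partial_zQ)\geq2.
\end{equation}
A section of $M$ which vanishes doubly at $y$ as a section of $M(y)$ vanishes at $y$ as a section of $M$. So by (\ref{choice}) there is no solution with $z=q$. By properness there is none with $z$ near $q$.

Take such a $z\neq q$ and glue $y$ to $z$ to get $\Gamma'$. Then $H^0(M_z)=H^0(\omega_{\Gamma'}(-(m+1)q))$. Evaluation at $y$ and evaluation at $z$ agree on this space up to a nonzero scalar, so the same is true of $\partial_yQ$ and $\partial_zQ$. By (\ref{J2}), applied at $y$, the second condition in (\ref{closed}) now follows from the first. Therefore $J_\ell(M_z,q)=0$, and by openness $J_\ell(\Gamma',m+1)=0$.
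\end{proof}

\begin{thm}\label{examples}
Let $\Gamma_0$ be an integral curve of type $(3,3)$ on a smooth quadric surface. For every $t\geq0$, by gluing pairs of smooth points of $\Gamma_0$ one can obtain curves $\Gamma_t$ and $\Gamma'_t$, of arithmetic genera $g(t)-1$ and $g(t)$, such that
\begin{equation*}
J_3(\Gamma_t,n(t)-1)=0\qquad\text{and}\qquad J_2(\Gamma'_t,n(t))=0.
\end{equation*}
\end{thm}
\begin{proof}
The curve $\Gamma_0$ is a canonical curve of genus $4$. Having degree $6$, it lies on no second quadric. The tangent plane of the surface at a general $q\in\Gamma_0$ cuts out the two rulings through $q$, and both are transverse to $\Gamma_0$ at $q$. So the polar vanishes to order exactly $2$, and $J_3(\Gamma_0,0)=0$.

Lemma \ref{node} produces $\Gamma'_t$ from $\Gamma_t$. Given $\Gamma'_{t-1}$, equation (\ref{project}) shows that
\begin{equation*}
J_{t+4}(\Gamma'_{t-1},n(t-1)-1)=0.
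\end{equation*}
Since $n(t)-n(t-1)=t+1$ and $g(t)-g(t-1)=t+2$, applying Lemma \ref{node} a further $t+1$ times produces $\Gamma_t$.
\end{proof}

\begin{cor}\label{general}
Let $S\subseteq\{1,\dots,n\}$ have $s\geq1$ elements, and let $[C,q,p_1,\dots,p_n]$ be a general smooth pointed curve of the indicated genus.
\begin{enumerate}[(i)]
\item A general point of $\Delta_{irr}$ lies in $U$, and $\mu$ is an isomorphism there.
\item In genus $g$ we have $I(K_C-sq-P_{S^c})=0$.
\item In genus $g-1$ we have $J_3(K_C-(s-1)q-P_{S^c},q)=0$.
\item In genus $g-1$ we have $I(K_C+2q-p_1-\dots-p_n)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
First take $\Gamma_0$ smooth. Then $\Gamma_t$ and $\Gamma'_t$ are irreducible stable curves, and $\Gamma'_t$ is singular. Moving the $n$ points of the divisor $nq$ apart on $\Gamma'_t$ gives (i), by openness. Smoothing $\Gamma'_t$, respectively $\Gamma_t$, and moving $n-s$ of the points away from $q$ gives (ii), respectively (iii).

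For (iv) take $\Gamma_0$ with one ordinary cusp and no other singularity. By Bertini's theorem, a general combination of the monomials $u^av^b$ with $a,b\leq3$ and $2a+3b\geq6$ defines such a curve. Resolving the cusp of $\Gamma'_t$ gives an irreducible nodal curve $B$ of genus $g-1$, with a point $c$ over the cusp, and $H^0(\omega_{\Gamma'_t})=H^0(\omega_B(2c))$. So for general $p\in B$ the bundle $M=\omega_B(2c-np)$ satisfies $I(M)=0$ and $h^0(M)=r+1=\chi(M)$. Now smooth $B$ and move the $n$ points apart.
\end{proof}

We return to the family $X$ and compute the length $e$ in the three remaining cases.

\begin{cor}\label{b0s}
For $s\geq2$ we have $b_{0:s}(t)=\frac s2(st+s+t-1)$.
\end{cor}
\begin{proof}
Here $k=s+1$. By (\ref{restr}) the bundle $N|_Y$ is trivial, so $H^0(X_0,N)=H^0(K_C-sq-P_{S^c})$. By Corollary \ref{general}(ii) the multiplication map is injective modulo $\tau$. Hence $e=0$, and (\ref{formula}) gives $b_{0:s}(t)=(t+1)\binom{s+1}2-s$.
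\end{proof}

\begin{cor}\label{b10}
The coefficient $b_{1:0}(t)$ equals $t+4$.
\end{cor}
\begin{proof}
Here $k=0$, $N=L$ and $H^0(X_0,L)=H^0(K_Y)\oplus H^0(K_C-P)$. Lifting bases of the two summands, we get a basis $x_0,\dots,x_r$ of $H^0(L)$ in which $x_0$ vanishes on $C$ and $x_1,\dots,x_r$ vanish on $Y$.

The section $x_0/\tau$ of $L(Y)$ restricts to a nonzero section of $L(Y)|_Y\cong\cO_Y$, so it does not vanish at $q$. On $C$ it is therefore a differential with a double pole at $q$. Thus $x_0/\tau,x_1,\dots,x_r$ restrict to a basis of $H^0(K_C+2q-P)$. Consider the regular sections
\begin{equation*}
x_0^2,\qquad x_0x_j/\tau\quad(1\leq j\leq r),\qquad x_jx_l\quad(1\leq j\leq l\leq r)
\end{equation*}
of $L^2$. The first vanishes on $C$ but not on $Y$. The others are linearly independent on $C$ by Corollary \ref{general}(iv). So these sections are independent modulo $\tau$ and form a basis of $H^0(L^2)$. We divided exactly $r$ monomials by $\tau$. Hence $e=r$, and (\ref{formula}) gives $b_{1:0}(t)=r+1$.
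\end{proof}

\begin{cor}\label{b1s}
For $s\geq1$ we have $b_{1:s}(t)=\frac12(s^2t+s^2-st+s+6)$.
\end{cor}
\begin{proof}
Here $k=s$. The asserted value is $3+s+(t+1)\binom s2$, so by (\ref{formula}) we must show that $e=2$. By (\ref{restr}) we have $N|_Y=\cO_Y(z)$ for a point $z$, and $z\neq q$ because $P_S\not\sim sq$. Hence restriction identifies $H^0(X_0,N)$ with $H^0(M)$, where $M=K_C-(s-1)q-P_{S^c}$. The vanishing orders of $M$ at $q$ are $0,1,\dots,r$.

We first choose, by induction on $j$, a basis $x_0,\dots,x_r$ of $H^0(N)$ such that $x_j$ is a section of $N(-jY)$ which does not vanish at $q$. Start with any lift $x$ of a section of $M$ of order $j$. Suppose that $x\in H^0(N(-mY))$ with $m<j$. As a section of this bundle $x$ vanishes at $q$, as one sees on $C$. So $x|_Y$ lies in the $m$-dimensional space of sections of $\cO_Y(z+mq)$ that vanish at $q$. This space is spanned by the restrictions of $\tau^{m-l}x_l$ for $0\leq l<m$, since these have the distinct orders $m-l$ at $q$. Subtracting a combination of them moves $x$ into $H^0(N(-(m+1)Y))$ without changing $x|_C$. Repeating this step yields $x_j$.

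Now consider the following sections of $N^2(-2Y)$:
\begin{equation}\label{basis}
\tau^2x_0^2,\quad\tau x_0x_1,\quad x_0x_2,\quad x_1^2,\qquad x_jx_l\quad(j\leq l,\ j+l\geq3).
\end{equation}
On $Y$ the first four are proportional to $1,f_1,f_2,f_1^2$, where $f_j=\big(x_j/(\tau^jx_0)\big)|_Y$. The function $f_j$ has a pole of order exactly $j$ at $q$, at most a simple pole at $z$, and no other pole. As $Y$ has genus one, $f_1$ does have a pole at $z$. So $f_1^2$ is the only one of the four functions with a double pole at $z$, and they are linearly independent.

The remaining sections in (\ref{basis}) vanish on $Y$. A linear relation among them on $C$ is a quadric in $I(M)$ whose polar at $q$ is a combination of $x_3,\dots,x_r$. It lies in $J_3(M,q)$, which is zero by Corollary \ref{general}(iii).

Thus the sections (\ref{basis}) are independent modulo $\tau$ and form a basis of $H^0(N^2(-2Y))$. Their exterior product is $\tau^3$ times that of the monomials $x_jx_l$, so
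\begin{equation*}
\det H^0(N^2(-2Y))=\tau^{3+e}\det H^0(N^2).
\end{equation*}
The bundle $N^2(-2Y)$ has degree $4$ on $Y$ and degree $2g+2t$ on $C$, so its $H^1$ vanishes. By (\ref{twist}) the exponent $3+e$ equals $\chi(N^2|_Y)+\chi(N^2(-Y)|_Y)=2+3$. Therefore $e=2$.
\end{proof}

Theorem \ref{interior} and Corollaries \ref{bound}, \ref{b0s}, \ref{b10} and \ref{b1s} together prove Theorem \ref{main}.

\end{document}
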